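\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\gf}{\nabla^\phi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Intrinsic Lipschitz graphs and bounded intrinsic gradients]{A short proof of the distributional characterization of intrinsic Lipschitz graphs in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bigolin, Caravenna and Serra Cassano proved that a continuous function $\phi$ parametrizes a locally intrinsic Lipschitz hypersurface of $\Hn$ exactly when the distribution $\gf\phi$ is a locally bounded function. We give a short elementary proof for every $n$. The equation is obtained from the Lipschitz condition by translating each superlevel set of $\phi$ at its own constant speed, with no approximation of $\phi$ and no Lagrangian coordinates. We also reprove their equivalence between distributional and broad solutions, with an explicit formula for the source in place of selection theorems.
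\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intrinsic Lipschitz graphs, introduced by Franchi, Serapioni and Serra Cassano, are the building blocks of rectifiable hypersurfaces in the Heisenberg group $\Hn$; see \cite{FSSC}. Such a graph is parametrized by a real function $\phi$ on a subset of a vertical hyperplane $\W\equiv\R^{2n}$. The role of the gradient is played by a nonlinear operator $\gf\phi$ \cite{ASCV}, which for $n=1$ is the Burgers operator $\phi_z+[\phi^2/2]_t$.

In Euclidean space, a continuous function is locally Lipschitz if and only if its distributional gradient is locally bounded. The main theorem of Bigolin, Caravenna and Serra Cassano \cite{BCSC} is the intrinsic version of this fact. Definitions are recalled in Sections~\ref{S:group} and~\ref{S:solutions}.

\begin{theorem}\label{T:main}
Let $n\ge1$, let $\omega\subset\W\equiv\R^{2n}$ be open and let $\phi:\omega\to\R$ be continuous. Then $\phi\in\Lip_{\W,\loc}(\omega)$ if and only if $\gf\phi=w$ holds in distributions for some $w\in L^\infty_{\loc}(\omega;\R^{2n-1})$.
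\end{theorem}

Their second theorem reduces the system to ordinary differential equations along all of its characteristics.

\begin{theorem}\label{T:broad}
Let $\omega,\phi$ be as above and let $w\in L^\infty(\omega;\R^{2n-1})$. Then $\phi$ is a distributional solution of $\gf\phi=w$ if and only if it is a broad solution. In that case the pointwise source $\hat w$ of Definition~\ref{D:broad} can be taken Borel.
\end{theorem}

The purpose of this note is to give simpler proofs of both. Beyond basic real analysis, Theorem~\ref{T:main} needs only Peano's existence theorem. Theorem~\ref{T:broad} also uses the Lebesgue differentiation theorem for doubling measures. No result on intrinsic graphs or on balance laws is assumed.

\medskip\noindent{\bf Outline of the proofs and earlier work.}
The main simplification is in the passage from the Lipschitz condition to the equation. In \cite{BCSC} this is deduced from the smooth approximation theorem of Citti, Manfredini, Pinamonti and Serra Cassano \cite{CMPSC}. Other available routes also build approximations of $\phi$: by mollifying in Lagrangian coordinates \cite{BCSC}, through solutions of bounded variation \cite{ABC1}, or by writing the graph as a level set and regularizing the defining function \cite{V}.

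Here a difference quotient is enough. Take $n=1$ and translate the set $\{\phi>x\}$ by $-h(1,x)$. The Lipschitz condition shows that a point $A$ can enter or leave this set only if $|x-\phi(A)|\le K|h|$. Integration in $x$ then bounds $\phi_z+[\phi^2/2]_t$ by $2K$ (Lemma~\ref{L:shear}). Moving level sets in this way is the idea of Brenier's transport-collapse scheme \cite{B} and of the kinetic formulation \cite{LPT}. It is used in \cite{ACCM} in the opposite direction, to obtain H\"older estimates from the equation. The closest geometric statement is that intrinsic Lipschitz subgraphs have locally finite perimeter \cite{FSSC}. I have not found the argument of Lemma~\ref{L:shear} in the literature.

For the converse we keep the plan of \cite{BCSC}. Dafermos' computation \cite{D} shows that $\phi$ is Lipschitz along characteristics. Comparing two characteristics gives H\"older continuity in $t$; this idea is from \cite{BSC}, and we use it in the direct form of \cite[Section~3]{CMP}. The last step is different. We move \emph{both} points along characteristics until they lie over the midpoint of their horizontal projections. The remaining vertical gap is then the vertical term of the graph distance, up to a Taylor remainder, and no error term has to be absorbed (Lemma~\ref{L:midpoint}).

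For Theorem~\ref{T:broad}, the source $\hat w$ is constructed in \cite{BCSC,ABC1} by measurable selection theorems. We define it as the supremum of the lower derivatives of $\phi$ along the characteristics through a point. It is Borel by the Arzel\`a--Ascoli theorem, and the crossing argument of \cite{BCSC,ABC1} shows that it works on every characteristic. To identify it with $w$ we use Caravenna's Lebesgue point argument \cite{C}, so the intrinsic Rademacher theorem is not needed.

\medskip\noindent{\bf Outline of the paper.}
Sections~\ref{S:group} and~\ref{S:solutions} contain the definitions. Section~\ref{S:main} proves Theorem~\ref{T:main}, and Section~\ref{S:further} proves Theorem~\ref{T:broad}.

\section{The Heisenberg group and intrinsic Lipschitz functions}\label{S:group}

The group $\Hn$ is $\R^{2n}\times\R$ with the product
\[
(x,t)\cdot(x',t')=\Big(x+x',\ t+t'+\frac12\sum_{j=1}^n(x_jx'_{j+n}-x_{j+n}x'_j)\Big)
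\]
and the distance $d_\infty(P,Q)=\|P^{-1}\cdot Q\|_\infty$, where $\|(x,t)\|_\infty=\max\{|x|,|t|^{1/2}\}$. Points of $\W=\{x_1=0\}$ are written $A=(z,t)\in\R^{2n-1}\times\R$, with $z_j=x_{j+1}$.

Throughout, $\omega\subset\W$ is open and $\phi:\omega\to\R$ is continuous. Its intrinsic graph is the image of $\Phi(A)=A\cdot(\phi(A),0,\dots,0)$. Set
\[
b(A)=\big(-\tfrac12z_{n+1},\dots,-\tfrac12z_{2n-1},\ \phi(A),\ \tfrac12z_1,\dots,\tfrac12z_{n-1}\big)\in\R^{2n-1}.
\]
Thus $b_n=\phi$, while for $j\ne n$ the component $b_j$ depends neither on $z_j$ nor on $t$. For $A=(z,t)$ and $A'=(z',t')$ the group law gives
\[
\Phi(A)^{-1}\cdot\Phi(A')=\big(\phi(A')-\phi(A),\ z'-z,\ \tau(A,A')\big),
\]
where
\begin{equation}\label{E:tau}
\tau(A,A')=t'-t-\tfrac12\big\langle b(A)+b(A'),\,z'-z\big\rangle .
\end{equation}
The graph quasidistance is
\[
d_\phi(A,A')=|z'-z|+|\tau(A,A')|^{1/2}.
\]

\begin{definition}
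The function $\phi$ is \emph{intrinsic Lipschitz} on $U\subset\omega$, with constant $L$, if
\begin{equation}\label{E:lip}
|\phi(A')-\phi(A)|\le L\,d_\phi(A,A')\qquad\text{for all }A,A'\in U.
\end{equation}
We write $\phi\in\Lip_{\W,\loc}(\omega)$ if $\phi$ is intrinsic Lipschitz on every $U\Subset\omega$.
\end{definition}

\begin{remark}\label{R:local}
It suffices that $\phi$ be intrinsic Lipschitz near each point of $\omega$. Indeed, suppose that $|\phi(A_k')-\phi(A_k)|>k\,d_\phi(A_k,A_k')$ with $A_k,A_k'\in U\Subset\omega$. Along a subsequence $A_k\to A$ and $A_k'\to A'$. Since $\phi$ is bounded on $U$, we get $d_\phi(A,A')=0$. Hence $A=A'$, which contradicts the condition near $A$.
\end{remark}

\section{Notions of solution of the intrinsic gradient equation}\label{S:solutions}

The intrinsic gradient is formed by the continuous vector fields
\[
\gf_j=\partial_{z_j}+b_j\,\partial_t,\qquad j=1,\dots,2n-1.
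\]
Their integral curves are called \emph{characteristics}. For $j\neq n$ these are straight lines. For $j=n$ they exist through every point by Peano's theorem, but need not be unique. We say that $\phi$ is \emph{$L$-Lipschitz along characteristics} in $U$ if $\phi\circ\Gamma$ is $L$-Lipschitz for every integral curve $\Gamma$ in $U$ of each $\gf_j$.

\begin{definition}
Put $F_n=\phi^2/2$, and $F_j=b_j\phi$ for $j\neq n$. The function $\phi$ is a \emph{distributional solution} of $\gf\phi=w$ if, for every $j$,
\begin{equation}\label{E:weak}
-\int_\omega\big(\phi\,\partial_{z_j}\psi+F_j\,\partial_t\psi\big)=\int_\omega w_j\psi
\qquad\text{for all }\psi\in C^\infty_c(\omega).
\end{equation}
\end{definition}

By duality, \eqref{E:weak} holds for some $w_j$ with $|w_j|\le L$ if and only if its left side is bounded by $L\|\psi\|_{L^1}$ for all $\psi$.

We say that $\phi$ has \emph{$\gf_j$-derivative} $\alpha$ at $A$ if $(\phi\circ\Gamma)'(0)=\alpha$ for every integral curve $\Gamma:(-\delta,\delta)\to\omega$ of $\gf_j$ with $\Gamma(0)=A$.

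\begin{definition}[{\cite[Section~3]{BCSC}}]\label{D:broad}
The function $\phi$ is a \emph{broad solution} of $\gf\phi=w$ if there is a bounded, universally measurable $\hat w:\omega\to\R^{2n-1}$ such that, for every $j$:
\begin{itemize}
\item[(B.1)] $\hat w_j=w_j$ almost everywhere;
\item[(B.2)] for every integral curve $\Gamma$ of $\gf_j$, the function $\phi\circ\Gamma$ is absolutely continuous and $(\phi\circ\Gamma)'(s)=\hat w_j(\Gamma(s))$ for almost every $s$;
\item[(B.3)] $\hat w_j$ equals the $\gf_j$-derivative of $\phi$ wherever the latter exists.
\end{itemize}
\end{definition}

The introduction of \cite{BCSC} abbreviates (B.2) and (B.3) by requiring the identity in (B.2) at every point of differentiability. That requirement implies both conditions, so our proof that broad solutions are distributional covers it. In the other direction we obtain the identity at all but countably many points of differentiability. Exceptional points cannot be avoided.

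\begin{example}
Let $n=1$. Put $\phi=2t/z$ where $|t|<z^2$, and $\phi=2z\sgn t$ elsewhere. This function is continuous. Away from the origin it is locally Lipschitz, with $|\phi_z+\phi\phi_t|\le2$. Cutting off near the origin shows that it is a distributional solution on $\R^2$ with bounded source. For each $a\in[-1,1]$ the parabola $t=az^2$ is a characteristic through the origin, and $\phi$ has derivative $2a$ along it. No value of $\hat w(0,0)$ matches all of them.
\end{example}

\section{Distributional solutions and the intrinsic Lipschitz condition}\label{S:main}

\subsection{Estimates along characteristics}

We start in the plane, with Dafermos' inequality.

\begin{lemma}\label{L:strip}
Let $f\in C^1(\R)$ be convex, and let $u$ be a continuous distributional solution of $u_s+[f(u)]_t=g\in L^\infty$ in an open subset of $\R^2$. Let $\gamma\in C^1([s_1,s_2])$ solve $\gamma'(s)=f'(u(s,\gamma(s)))$. For small $\varepsilon\ne0$, let $\bar g_\varepsilon$ be the mean of $g$ on the strip between the graphs of $\gamma$ and $\gamma+\varepsilon$, and put $u_\varepsilon(s)=\frac1\varepsilon\int_0^\varepsilon u(s,\gamma(s)+r)\,dr$. Then
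\begin{equation}\label{E:strip}
\frac{u_\varepsilon(s_2)-u_\varepsilon(s_1)}{s_2-s_1}\
\begin{cases}\le\bar g_\varepsilon&\text{if }\varepsilon>0,\\ \ge\bar g_\varepsilon&\text{if }\varepsilon<0.\end{cases}
\end{equation}
In particular, $s\mapsto u(s,\gamma(s))$ is $\|g\|_{L^\infty}$-Lipschitz.
\end{lemma}

\begin{proof}
The field $(u,f(u))$ is continuous and has bounded divergence, so by mollification the divergence theorem applies to it on the strip. With $p=u(s,\gamma(s))$ and $q=u(s,\gamma(s)+\varepsilon)$, it reads
\[
\varepsilon\big(u_\varepsilon(s_2)-u_\varepsilon(s_1)\big)+\int_{s_1}^{s_2}\big[f(q)-f(p)-f'(p)(q-p)\big]\,ds=\varepsilon(s_2-s_1)\,\bar g_\varepsilon .
\]
The integrand is nonnegative by convexity, which gives \eqref{E:strip}. For the last assertion, let $\varepsilon\to0^\pm$ on each subinterval.
\end{proof}

Each integral curve of $\gf_j$ lies in a \emph{$j$-plane}, that is, a plane parallel to the $z_j$ and $t$ axes. On such a plane we write $s=z_j$ and call $u$ the restriction of $\phi$. There $F_j=f(u)$ and $b_j=f'(u)$, where $f(u)=u^2/2$ if $j=n$ and $f$ is linear otherwise.

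\begin{lemma}\label{L:slice}
Let $\gf\phi=w$ in distributions in an open box $U$, with $|w_j|\le L$ for all $j$. Then on every $j$-plane we have $u_s+[f(u)]_t=g$ in $U$ with $|g|\le L$, and $g=w_j$ on almost every $j$-plane. In particular, $\phi$ is $L$-Lipschitz along characteristics in $U$.
\end{lemma}

\begin{proof}
The last assertion follows from the first and Lemma~\ref{L:strip}. The first is trivial if $n=1$. Otherwise write $U=R\times Z$, with $(s,t)\in R$ and the other coordinates $\zeta\in Z$. Fix $\psi\in C_c^\infty(R)$. Testing \eqref{E:weak} with products of $\psi$ and functions of $\zeta$ gives
\[
-\int_R(\phi\,\psi_s+F_j\psi_t)\,ds\,dt=\int_Rw_j\psi\,ds\,dt\qquad\text{for a.e. }\zeta .
\]
By separability, one null set of $\zeta$ serves for all $\psi$. The left side is continuous in $\zeta$, so it is bounded by $L\|\psi\|_{L^1}$ for every $\zeta$.
\end{proof}

\begin{lemma}\label{L:holder}
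Let $\phi$ be $L$-Lipschitz along characteristics in an open set $U\Subset\omega$, with $L>0$. Then every point of $U$ has a neighbourhood $V\subset U$ in which
\begin{equation}\label{E:holder}
|\phi(z,t')-\phi(z,t)|\le2\sqrt{L\,|t'-t|}.
\end{equation}
\end{lemma}

\begin{proof}
By Peano's theorem, we can choose $V$ and $\delta>0$ such that each point of $V$ is $\Gamma(0)$ for some integral curve $\Gamma:[-\delta,\delta]\to U$ of $\gf_n$. Shrink $V$ so that the oscillation of $\phi$ on it is at most $2L\delta$.

Take such curves through $(z,t')$ and $(z,t)$, and let $\eta(s)$ be the difference of their $t$-coordinates. Then $\eta'$ is the difference of the values of $\phi$ on the two curves. So $\eta'$ is $2L$-Lipschitz, and it vanishes wherever $\eta$ does.

The left side of \eqref{E:holder} is $D=|\eta'(0)|\le 2L\delta$, and we may assume $D>0$. For $|s|<D/(2L)$ we have $|\eta'(s)|\ge D-2L|s|>0$. Hence $\eta$ is monotone and has no zero on this interval. Integrating over the half on which $|\eta|$ decreases away from $0$, we get
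\[
|t'-t|=|\eta(0)|\ge\int_0^{D/(2L)}(D-2Ls)\,ds=\frac{D^2}{4L}.\qedhere
\]
\end{proof}

\subsection{Proof of the equivalence}

\begin{lemma}\label{L:midpoint}
Let $\phi$ be $L$-Lipschitz along characteristics in an open set $U\Subset\omega$, with $L\ge1$. Then $\phi$ is intrinsic Lipschitz near each point of $U$, with constant $2L\sqrt{2n-1}$.
\end{lemma}

\begin{proof}
Let $A=(z,t)$ and $A'=(z',t')$ be close to the given point. Put $m=(z+z')/2$ and $\ell=\frac12\sum_j|z_j'-z_j|$. Starting from $A$, follow $\pm\gf_1,\dots,\pm\gf_{2n-1}$ in turn, so as to reach a point $B=(m,t_B)$ in total time $\ell$. In the same way, go from $A'$ to a point $B'=(m,t_{B'})$. The fields are bounded on $U$. So for $A,A'$ close enough to the given point, these paths exist and stay in the set $V$ of Lemma~\ref{L:holder}.

Along each path $\dot t=\langle b,\dot z\rangle$, the velocity $\dot z$ is a signed coordinate vector, and every component of $b$ is $L$-Lipschitz in time. Therefore
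\[
|t_B-t-\langle b(A),m-z\rangle|\le\tfrac12L\ell^2,\qquad
|t_{B'}-t'-\langle b(A'),m-z'\rangle|\le\tfrac12L\ell^2 .
\]
Subtracting and using \eqref{E:tau} gives $|t_{B'}-t_B-\tau(A,A')|\le L\ell^2$. Now apply \eqref{E:holder} to $B$ and $B'$:
\[
|\phi(A')-\phi(A)|\le2L\ell+2\sqrt{L|\tau(A,A')|+L^2\ell^2}\le4L\ell+2\sqrt{L|\tau(A,A')|}.
\]
Since $2\ell\le\sqrt{2n-1}\,|z'-z|$, the claim follows.
\end{proof}

The opposite implication uses none of the preceding lemmas.

\begin{lemma}\label{L:shear}
Let $\phi$ be intrinsic Lipschitz with constant $L$ on an open set $U\Subset\omega$. Then $\gf\phi=w$ in distributions in $U$, with $|w_n|\le4L+L^2$ and $|w_j|\le L$ for $j\ne n$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(U)$, and let $e_j$ be the coordinate vectors of $\R^{2n-1}$. We must bound the left side of \eqref{E:weak}.

{\sf The nonlinear field.} Let $M=\sup_U|\phi|$ and $v_x=(e_n,x)\in\R^{2n}$. Take $h\neq0$ so small that $\supp\psi+hv_x\subset U$ for all $|x|\le M$. For each such $x$, translation invariance gives
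\begin{multline*}
\int_U\big(\one_{\{x<\phi(A)\}}-\one_{\{x<0\}}\big)\big(\psi(A-hv_x)-\psi(A)\big)\,dA\\
=\int_{\supp\psi}\psi(A)\big[\one_{\{x<\phi(A+hv_x)\}}-\one_{\{x<\phi(A)\}}\big]\,dA .
\end{multline*}
Integrate over $x\in[-M,M]$ and divide by $h$:
\begin{multline}\label{E:key}
\int_U\int_0^{\phi(A)}\frac{\psi(A-hv_x)-\psi(A)}h\,dx\,dA\\
=\frac1h\int_{\supp\psi}\psi(A)\int_{-M}^M\big[\one_{\{x<\phi(A+hv_x)\}}-\one_{\{x<\phi(A)\}}\big]\,dx\,dA .
\end{multline}

Suppose that the square bracket is nonzero. Put $A'=A+hv_x$ and $D=|\phi(A')-\phi(A)|$. Then $x$ lies between $\phi(A)$ and $\phi(A')$, so
\[
|\tau(A,A')|=|h|\,\big|x-\tfrac12(\phi(A)+\phi(A'))\big|\le\tfrac12|h|D .
\]
By \eqref{E:lip},
\[
D\le L|h|+L\sqrt{|h|D/2}\le L|h|+\tfrac12D+\tfrac14L^2|h|.
\]
Hence $|x-\phi(A)|\le D\le(2L+L^2/2)|h|$.

For each $A$, the bracket thus vanishes for $x$ outside an interval of length $(4L+L^2)|h|$. The right side of \eqref{E:key} is therefore bounded by $(4L+L^2)\|\psi\|_{L^1}$. As $h\to0$, the left side tends to
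\[
-\int_U\int_0^{\phi(A)}\big(\partial_{z_n}\psi+x\,\partial_t\psi\big)\,dx\,dA=-\int_U\Big(\phi\,\partial_{z_n}\psi+\frac{\phi^2}2\,\partial_t\psi\Big).
\]

{\sf The linear fields.} For $j\ne n$, the flow $T_hA=A+h(e_j,b_j(A))$ of $\gf_j$ preserves Lebesgue measure, and $d_\phi(A,T_hA)=|h|$ by \eqref{E:tau}. So for small $h$,
\[
\Big|\int\phi\,\frac{\psi\circ T_{-h}-\psi}h\Big|=\Big|\int\frac{\phi\circ T_h-\phi}h\,\psi\Big|\le L\|\psi\|_{L^1},
\]
and we let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A distributional solution with locally bounded source belongs to $\Lip_{\W,\loc}(\omega)$ by Lemma~\ref{L:slice}, Lemma~\ref{L:midpoint} and Remark~\ref{R:local}. Conversely, if $\phi\in\Lip_{\W,\loc}(\omega)$, then by Lemma~\ref{L:shear} the distribution $\gf\phi$ is a bounded function on each open $U\Subset\omega$.
\end{proof}

\section{The equivalence with broad solutions}\label{S:further}

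\subsection{A formula for the pointwise source}

For $A\in\omega$ define
\begin{equation}\label{E:source}
\hat w_j(A)=\sup_\Gamma\ \liminf_{h\to0}\frac{\phi(\Gamma(h))-\phi(A)}h .
\end{equation}
The supremum is over all integral curves of $\gf_j$ defined near $0$ with $\Gamma(0)=A$. The lower limit is two-sided.

\begin{lemma}\label{L:source}
Let $\phi$ be $L$-Lipschitz along characteristics in $\omega$. Then $\hat w_j$ is Borel, $|\hat w_j|\le L$, and {\rm(B.2)} and {\rm(B.3)} hold. On each curve, the identity in {\rm(B.2)} fails at no more than countably many points of differentiability.
\end{lemma}

\begin{proof}
The bound and (B.3) are immediate from \eqref{E:source}.

{\sf Measurability.} Let $C_k\subset\omega$ be increasing compact sets whose interiors cover $\omega$. We have $\hat w_j(A)>c$ if and only if, for some $k$, there is an integral curve $\Gamma:[-1/k,1/k]\to C_k$ of $\gf_j$ with $\Gamma(0)=A$ and
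\[
\frac{\phi(\Gamma(h))-\phi(\Gamma(0))}h\ge c+\frac1k\qquad\text{for }0<|h|\le\frac1k .
\]
For fixed $k$, the set of such points $A$ is compact by the Arzel\`a--Ascoli theorem. So $\{\hat w_j>c\}$ is $\sigma$-compact.

{\sf Proof of (B.2).} For $j\neq n$ the integral curves are unique, and the claim is clear. Let $\Gamma$ be an integral curve of $\gf_n$ on an open interval, and let $\phi\circ\Gamma$ be differentiable at $s$. Then $\hat w_n(\Gamma(s))\ge(\phi\circ\Gamma)'(s)$. If the inequality is strict, there are an integer $k$ and an integral curve $\Lambda$ with $\Lambda(s)=\Gamma(s)$ such that
\[
\phi(\Lambda(r))-\phi(\Gamma(r))\ \text{ is defined and has the sign of $r-s$ for }0<|r-s|\le1/k .
\]
Let $E_k$ be the set of $s$ for which such a $\Lambda$ exists. It suffices to show that distinct points of $E_k$ are more than $1/k$ apart.

Suppose that $s_1<s_2\le s_1+1/k$ lie in $E_k$, with curves $\Lambda_1,\Lambda_2$. The curves $\Lambda_i$ and $\Gamma$ have the same $z$-coordinates. Let $\eta_i$ be the $t$-coordinate of $\Lambda_i-\Gamma$, so that $\eta_i'=\phi\circ\Lambda_i-\phi\circ\Gamma$. On $(s_1,s_2)$ we have $\eta_1'>0>\eta_2'$, while $\eta_1(s_1)=\eta_2(s_2)=0$. Hence $\eta_1(r)=\eta_2(r)$ for some $r\in(s_1,s_2)$. But then $\Lambda_1(r)=\Lambda_2(r)$, so $\eta_1'(r)=\eta_2'(r)$, a contradiction.
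\end{proof}

\subsection{Identification of the sources}

We use the Lebesgue differentiation theorem in the following form \cite[Section~3.4]{HKST}. Let $\mu$ be a locally finite Borel regular measure on a separable metric space, with $\limsup_{r\to0}\mu(B(A,2r))/\mu(B(A,r))<\infty$ at almost every $A$. If $g$ is locally integrable, then for almost every $A$ the mean of $|g-g(A)|$ on $B(A,r)$ tends to $0$ with $r$.

\begin{lemma}\label{L:identify}
Let $\gf\phi=w$ in distributions, with $w\in L^\infty_{\loc}(\omega;\R^{2n-1})$. Then every Lebesgue measurable function that satisfies {\rm(B.3)} equals $w$ almost everywhere.
\end{lemma}

\begin{proof}
Work in a box $U\Subset\omega$, where $|w_j|\le L$ for all $j$. By Theorem~\ref{T:main}, $\phi$ is intrinsic Lipschitz on $U$, with some constant $K$. Let $R$ be the intersection of $U$ with a $j$-plane, and let $u,g$ be as in Lemma~\ref{L:slice}. By that lemma and Fubini's theorem, it suffices to show that $\phi$ has $\gf_j$-derivative $g(A)$ at almost every $A\in R$.

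For $j\ne n$ the field is constant on $R$. The claim is then the classical fact that a continuous function with a bounded weak derivative in a fixed direction has that derivative pointwise almost everywhere. So let $j=n$.

{\sf Lebesgue points.} Give $R$ the metric $\rho(A,A')=d_\infty(\Phi(A),\Phi(A'))$. For $A=(s_0,t_0)\in R$ and small $r$, consider the parallelogram of area $4r^3$
\[
P(A,r)=\{(s_0+h,\ t_0+u(A)h+y):\ |h|<r,\ |y|<r^2\}\subset R.
\]
If $A'\in R$ has coordinates $(h,y)$ as in this formula, then
\[
\tau(A,A')=y-\tfrac12h\big(u(A')-u(A)\big).
\]
With $\rho=\rho(A,A')$, each of $|h|$, $|u(A')-u(A)|$ and $|\tau(A,A')|^{1/2}$ is at most $\rho$. Hence
\[
|y|\le\tfrac32\rho^2,\qquad
\rho\le(1+K)\,d_\phi(A,A')\le(1+K)\Big(|h|+\sqrt{|y|+|h|\rho/2}\Big).
\]
These inequalities give $B(A,r/2)\subset P(A,r)\subset B(A,Cr)$ with $C=C(K)$. So $\rho$ induces the usual topology, and small balls about $A$ have area comparable to $r^3$. The differentiation theorem applies, and for almost every $A\in R$
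\begin{equation}\label{E:lebesgue}
\int_{P(A,r)}|g-g(A)|=o(r^3)\qquad\text{as }r\to0 .
\end{equation}

{\sf The derivative at such a point.} Let $s\mapsto(s,\gamma(s))$ be any characteristic through $A$, and fix $\theta\in(0,1)$. Apply Lemma~\ref{L:strip} on the interval with endpoints $s_0$ and $s_0+h$, with $\varepsilon=\pm\theta h^2$. Each of the two strips has area $\theta|h|^3$. Each lies in $P(A,(L+2)|h|)$, because $\gamma'$ is $L$-Lipschitz. By \eqref{E:lebesgue}, $\bar g_\varepsilon\to g(A)$ as $h\to0$. Moreover $|u_\varepsilon(s)-u(s,\gamma(s))|\le K\sqrt\theta\,|h|$ by \eqref{E:lip}. The two inequalities \eqref{E:strip} now give
\[
\limsup_{h\to0}\Big|\frac{u(s_0+h,\gamma(s_0+h))-u(A)}h-g(A)\Big|\le2K\sqrt\theta .
\]
Let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:broad}]
Let $\phi$ be a distributional solution. By Lemma~\ref{L:slice}, applied locally, it is $\|w\|_{L^\infty}$-Lipschitz along characteristics in $\omega$. By Lemma~\ref{L:source}, the function \eqref{E:source} is bounded and Borel, and satisfies (B.2) and (B.3). By Lemma~\ref{L:identify} it satisfies (B.1).

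Conversely, let $\phi$ be a broad solution with pointwise source $\hat w$. By (B.2), it is Lipschitz along characteristics with constant $\sup|\hat w|$. By Lemmas~\ref{L:midpoint} and~\ref{L:shear}, $\gf\phi=w'$ in distributions for some locally bounded $w'$. Lemma~\ref{L:identify} and (B.1) give $w'=\hat w=w$ almost everywhere.
\end{proof}

\end{document}
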